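\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\im}{\sqrt{-1}}

\begin{document}

\title[Concavity property by the untwisted $L^2$ estimate]
{Boundary points, minimal $L^2$ integrals and concavity property---a proof by the untwisted $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the concavity theorem of Guan-Mi-Yuan for minimal $L^2$ integrals related to modules at boundary points. The theorem is obtained in full generality: singular Nakano semipositive vector bundles, weakly pseudoconvex K\"ahler manifolds and measurable gains. We use the ordinary Bochner-Kodaira-Nakano inequality, with no twist, no system of ODEs and no smoothing of the gain. It shows that the normalized rate of decrease of the minimal $L^2$ integral dominates its own exponential averages, and this forces the rate to be monotone.
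\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi$, the multiplier ideal sheaf $\mathcal{I}(\varphi)$ consists of the holomorphic germs which are square integrable against $e^{-\varphi}$. Demailly conjectured that $\mathcal{I}(\varphi)=\cup_{\epsilon>0}\mathcal{I}((1+\epsilon)\varphi)$, and Guan-Zhou \cite{GZ} confirmed this strong openness property. In obtaining a sharp effective form of it, Guan \cite{G19} discovered that minimal $L^2$ integrals on the sublevel sets of a plurisubharmonic function are concave in a suitable parameter.

The concavity was later extended to smooth gains \cite{G18}, and to measurable gains on Stein manifolds \cite{GY} and on weakly pseudoconvex K\"ahler manifolds \cite{GMY}. Motivated by a conjecture of Jonsson-Musta\c{t}\u{a}, Bao-Guan-Yuan \cite{BGY} (see also \cite{GMY2}) allowed the constraint to be a module at a boundary point of the sublevel sets. Guan-Mi-Yuan \cite{GMY5} then treated vector bundles with singular hermitian metrics. These proofs rest on a twisted $L^2$ estimate whose auxiliary functions solve a system of ODEs depending on the gain.

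In this article, we prove the main theorem of \cite{GMY5} from an \textbf{untwisted} $L^2$ estimate in which the gain does not appear.

\subsection{Singular hermitian metrics on vector bundles}

Let $E$ be a holomorphic vector bundle over a hermitian manifold $(M,\omega)$ of dimension $n$, and fix a smooth metric $\hat h$ on $E$. A \emph{measurable metric} on $E$ is a hermitian form with measurable coefficients which is positive definite almost everywhere. For such a metric $h$ and an $E$-valued $(n,0)$ form $g=dz\otimes e$, where $dz=dz_1\wedge\dots\wedge dz_n$, we write $|g|^2_h:=|e|^2_h\,\im^{\,n^2}dz\wedge d\bar z$. Integrals of $|g|_h^2$ do not depend on $\omega$.

\begin{Definition}\label{d:nak}
For a measurable metric $h$, we write $\Theta_h(E)\ge^s_{Nak}0$ if every open set $U\Subset M$ carries $C^2$ metrics $h_s$ and continuous functions $\lambda_s$ $(s=1,2,\dots)$ such that

$(1)$ $h_s\le h_{s+1}$, and $h_s\to h$ almost everywhere;

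$(2)$ $\im\Theta_{h_s}(E)\ge_{Nak}-\lambda_s\omega\otimes Id_E$;

$(3)$ the $\lambda_s$ are nonnegative and uniformly bounded, and $\lambda_s\to0$ almost everywhere.
\end{Definition}

Every metric which is semipositive in the sense of \cite[Definitions 1.1 and 1.3]{GMY5}, a variant of de Cataldo's notion \cite{CA}, has this property. The property does not depend on $\omega$. It is preserved by restriction to open subsets, and by multiplication by $|F|^2$ for a holomorphic function $F$ without zeros. By $(1)$, on each compact set $h$ dominates a positive multiple of $\hat h$ almost everywhere.

\subsection{Main result: minimal $L^2$ integrals and concavity property}\label{s:main}

We work in the setting of \cite{GMY5}. Let $X$ and $Z$ be closed subsets of an $n$-dimensional complex manifold $M$ which satisfy \emph{condition $(A)$}:

I. for each coordinate neighborhood $U$, the $L^2$ holomorphic functions on $U\backslash X$ extend holomorphically to $U$ without change of norm;

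II. $Z$ is analytic, and $M\backslash(X\cup Z)$ is K\"ahler and weakly pseudoconvex (it has a smooth plurisubharmonic exhaustion function).

Let $F$ be holomorphic and $\psi$ plurisubharmonic on $M$. It is understood that none of the sets $X$, $Z$, $\{F=0\}$, $\{\psi=-\infty\}$ contains a component of $M$, so all four have measure zero. Let $h$ be a measurable metric on a holomorphic vector bundle $E$ over $M$, and assume that $\tilde h:=he^{-\psi}$ satisfies $\Theta_{\tilde h}(E)\ge^s_{Nak}0$. Fix $T\in[-\infty,+\infty)$ and put
$$\Psi:=\min\{\psi-2\log|F|,-T\},\qquad D_t:=\{\Psi<-t\}\quad(t\ge T),$$
with $\Psi:=-T$ on $\{F=0\}$. The sets $D_t$ are open and contain no zero of $F$. The words ``increasing'' and ``decreasing'' are always meant in the weak sense.

\begin{Definition}\label{d:gain}
The class $\tilde P_{T,M,\Psi,h}$ of \textbf{gains} consists of the positive measurable functions $c$ on $(T,+\infty)$ such that

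$(1)$ $k(t):=c(t)e^{-t}$ is decreasing;

$(2)$ for each $t>T$ there is a closed set $E_0\subset Z\cap\{\Psi=-\infty\}$ such that, for each compact $K\subset M\backslash E_0$, one has $h\,c(-\Psi)\ge C_K\hat h$ almost everywhere on $K\cap D_t$ for some $C_K>0$.
\end{Definition}

(In \cite[Definition 1.7]{GMY5}, $c(-\Psi)$ is misprinted as $c(-\psi)$; compare the proofs of Lemmas 2.2 and 2.3 there.)

Let $z\in M$. Consider holomorphic sections of $E$ on sets $D_t\cap V$, where $V$ is a neighborhood of $z$, and identify two of them when they agree on a smaller set of the same kind. The classes $g_z$ form an $\mathcal{O}_{M,z}$-module $J(E,\Psi)_z$. Let $I(h,\Psi)_z$ be the submodule of those $g_z$ for which $|g|^2_he^{-\Psi}$ is integrable on some $D_t\cap V$ with respect to a continuous volume form on $M$.

Let $Z_0\subset\cap_{t>T}\overline{D_t}$. For each $z\in Z_0$, let $J_z$ be a submodule with $I(h,\Psi)_z\subset J_z\subset J(E,\Psi)_z$. For $E$-valued holomorphic $(n,0)$ forms $g$ and $g'$, each defined on the intersection of some $D_t$ with a neighborhood of $Z_0$, we write
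$$g\sim g'\quad\text{if}\quad(g-g')_z\in\mathcal{O}(K_M)_z\otimes J_z\ \text{ for all }z\in Z_0.$$
Fix one such form $f$. For $t\in[T,+\infty)$, the \textbf{minimal $L^2$ integral} is
$$G(t):=\inf\left\{\int_{D_t}|g|^2_hc(-\Psi):\ g\in H^0(D_t,\mathcal{O}(K_M\otimes E)),\ g\sim f\right\},$$
where $\inf\emptyset=+\infty$.

\begin{Theorem}[{\cite[Theorem 1.8]{GMY5}}]\label{t:main}
Let $c\in\tilde P_{T,M,\Psi,h}$, and assume that $G$ is finite at some point of $[T,+\infty)$. Fix $T_1\in(T,+\infty)$ and put $r(t):=\int_{T_1}^tc(s)e^{-s}ds$. Then $G\circ r^{-1}$ is concave on $(r(T),r(+\infty))$, and
$$\lim_{t\to T+0}G(t)=G(T),\qquad\lim_{t\to+\infty}G(t)=0.$$
\end{Theorem}

\subsection{The method and related work}

The concavity means that the measure $\nu:=-dG/k$ has an increasing density. The untwisted estimate with the weight $e^{-a\max\{\Psi+t,0\}}$ does not give a sharp comparison of $G$ at two levels. However, the form which it produces is a competitor on all the larger sublevel sets at once. Averaging over these sets gives the sharp inequality
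\begin{equation}\label{e:idea}
a\int_{(T,t]}e^{-a(t-s)}d\nu(s)\le\frac{-G'(t)}{k(t)}\quad\text{for almost every }t.
\end{equation}
The left side $R_a(t)$ satisfies $R_a'=a(\nu-R_a)$, so it is increasing by \eqref{e:idea}. It tends to $\nu$ as $a\to+\infty$, and the concavity follows.

Inequality \eqref{e:idea} is the main new point. It removes from the proof in \cite{GMY5} the twisted identity, the ODE system, the smoothing of the gain, the regularized maximum, and the limits of forms as the cut-off degenerates and as the power of $F$ grows. Two other parts also become short. The closedness of the modules needs no isomorphism of quotient modules (Lemma \ref{l:closed}). The error term in the $\dbar$-equation is removed by the Cauchy-Schwarz inequality, which replaces the isometries built from matrix square roots in \cite[Appendix]{GMY5}.

Several ingredients are borrowed. Cutting off the minimal form in a thin shell and using its orthogonality is Guan's scheme \cite{G19}. Turning germs at boundary points into ordinary germs by means of the factor $F^2$ comes from \cite{BGY,GMY2,GMY5}. Solving $\dbar$ with an error term is due to Demailly \cite{D00}, and the projected error term appears in \cite{GMY5}. Weights of the form $e^{-a\max\{\Psi+t,0\}}$ were used by Berndtsson \cite{B13} and Berndtsson-Lempert \cite{BL}, and by Nguyen-Wang \cite{NW} for Guan's sharp openness estimate. Those arguments use log-convexity of norms on a Hilbert bundle. Ours does not, and $-\log G$ need not be convex \cite{BGY8}. Xu-Zhou \cite{XZ} also pass from a non-optimal estimate to an optimal one through the concavity, but their starting estimate is twisted.

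No result of \cite{GMY5} is used. Apart from textbook analysis, we quote three classical results: Cartan's closure theorem (Lemma \ref{l:cartan}), the Bochner-Kodaira-Nakano inequality (Lemma \ref{l:bkn}), and the regularization of locally bounded plurisubharmonic functions (Lemma \ref{l:reg}).

\section{Preparations}

From now on, a \emph{form} is an $E$-valued $(n,0)$ form unless another bidegree is stated. We write $x^+:=\max\{x,0\}$.

\subsection{$L^2$ methods}

The only $\dbar$-estimate that we need is the following one of H\"ormander type. It is proved in Section \ref{s:app}.

\begin{Lemma}\label{l:L2}
Let $\varphi$ be a plurisubharmonic function on a weakly pseudoconvex K\"ahler manifold $Y$, and let $H$ be a measurable metric on $E\to Y$ with $\Theta_H(E)\ge^s_{Nak}0$. Let $t_0\in\mathbb{R}$ and $a>0$. Let $v$ be a smooth convex function on $\mathbb{R}$ such that $v=0$ near $-\infty$ and $v'=1$ on a neighborhood of $[-t_0,+\infty)$.

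Let $g$ be a holomorphic form on $\{\varphi<-t_0\}$, extended by zero to $Y$. Assume that $g\in L^2_{loc}(Y)$ and that $Q:=\frac1a\int_Yv''(\varphi)|g|^2_H<+\infty$. Then there is a holomorphic form $\tilde g$ on $Y$ with
$$\int_Y|\tilde g-(1-v'(\varphi))g|^2_He^{-av(\varphi)}\le Q.$$
\end{Lemma}

We return to the setting of Section \ref{s:main}, with $c\in\tilde P_{T,M,\Psi,h}$. On $M^*:=M\backslash\{F=0\}$, put
$$\varphi:=\psi-2\log|F|,\qquad H:=he^{-\varphi}=\tilde h|F|^2.$$
Then $\varphi$ is plurisubharmonic and $\Theta_H(E)\ge^s_{Nak}0$ on $M^*$. For $t\ge T$ we have $D_t=\{\varphi<-t\}$, and $\Psi=\varphi$ on this set. Put
$$\|g\|_t^2:=\int_{D_t}|g|^2_hc(-\Psi)=\int_{D_t}|g|^2_Hk(-\varphi),$$
and let $A_t$ be the space of holomorphic forms $g$ on $D_t$ with $\|g\|_t<+\infty$.

\begin{Lemma}\label{l:local}
Let $t>T$ and let $K\subset M$ be compact. There is a constant $C$ such that $\int_{K\cap D_t}|g|^2_{\hat h}\le C\|g\|_t^2$ for all $g\in A_t$. Moreover, $A_t$ is a Hilbert space.
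\end{Lemma}

\begin{proof}
It suffices to prove the estimate near each point of $M$. Outside $E_0$ it follows from Definition \ref{d:gain}. A point of $E_0$ lies in $Z\cap D_t$. In suitable coordinates it is therefore the center of a polydisc $\Delta'\times\Delta\Subset D_t$ such that $\overline{\Delta'}\times\partial\Delta$ has a compact neighborhood $K'\subset D_t\backslash Z$. By the maximum principle in the last variable and the mean value inequality, the coefficients of $g$ on the polydisc are bounded by $C_1(\int_{K'}|g|^2_{\hat h})^{1/2}\le C_2\|g\|_t$.

By the estimate, a Cauchy sequence in $A_t$ converges locally uniformly on $D_t$. By Fatou's lemma it converges in $A_t$.
\end{proof}

\begin{Lemma}\label{l:ext}
Let $t_0>T$ and $B>0$, and let $a$ be a positive integer. For each $g\in A_{t_0}$, extended by zero, there is a holomorphic form $\tilde g$ on $M^*$ such that
\begin{equation}\label{e:ext}
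\int_{M^*}|\tilde g-g|^2_He^{-a(\varphi+t_0)^+}\le\frac{C_{a,B}}{k(t_0+B)}\cdot\frac{\|g\|^2_{t_0}-\|g\|^2_{t_0+B}}{B},
\end{equation}
where $C_{a,B}:=\big(\sqrt{e^{aB}(1+B)/a}+\sqrt B\,\big)^2$. Furthermore,

$(1)$ $F^{a+1}\tilde g$ extends holomorphically to $M$, and $\int_K|F^{a+1}\tilde g|^2_{\hat h}\le C\|g\|_{t_0}^2$ for each compact $K\subset M$, with $C$ independent of $g$;

$(2)$ $\tilde g\sim g$, and $\tilde g\in A_t$ for every $t>T$.
\end{Lemma}

\begin{proof}
The K\"ahler manifold $Y:=M^*\backslash(X\cup Z)$ has full measure in $M$. It is weakly pseudoconvex, as one sees by adding $|F|^{-2}$ to a smooth plurisubharmonic exhaustion function of $M\backslash(X\cup Z)$. Choose a smooth $v$ vanishing near $-\infty$ such that $v''$ has compact support in $(-t_0-B,-t_0)$, $\int v''=1$ and $0\le v''\le(1+B)/B$. Then $0\le v'\le1$ and $v(x)\le(x+t_0)^++B$. Put $S:=D_{t_0}\backslash D_{t_0+B}$. As $k$ is decreasing,
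$$m:=\int_S|g|^2_H\le\frac{\|g\|^2_{t_0}-\|g\|^2_{t_0+B}}{k(t_0+B)}.$$
By Lemma \ref{l:local}, $g\in L^2_{loc}(M)$. Hence Lemma \ref{l:L2} gives a holomorphic form $\tilde g$ on $Y$ with
$$\int_Y|\tilde g-g+v'(\varphi)g|^2_He^{-a(\varphi+t_0)^+}\le\frac{e^{aB}(1+B)}{aB}\,m.$$
The form $v'(\varphi)g$ vanishes outside $S$, so $\int_Y|v'(\varphi)g|^2_H\le m$. The triangle inequality now gives \eqref{e:ext}.

The metric in \eqref{e:ext} is
$$He^{-a(\varphi+t_0)^+}=\tilde h\,|F|^{2a+2}e^{-a\max\{\psi+t_0,\,2\log|F|\}},$$
which dominates a positive multiple of $|F|^{2a+2}\hat h$ on each compact subset of $M$. Thus \eqref{e:ext} and Lemma \ref{l:local} give the estimate in $(1)$. Consequently $F^{a+1}\tilde g$ extends holomorphically, first to $M^*\backslash Z$ by condition $(A)$, and then across the analytic set $Z\cup\{F=0\}$ by the $L^2$ Riemann extension theorem. In particular $\tilde g$ is holomorphic on $M^*$.

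On $D_{t_0}$ the metric in \eqref{e:ext} equals $he^{-\Psi}$. Since $I(h,\Psi)_z\subset J_z$, we get $\tilde g\sim g$. On $D_t$ we have $k(-\varphi)\le k(t)$ and $(\varphi+t_0)^+\le(t_0-t)^+$. Hence $\|\tilde g-g\|_t<+\infty$ by \eqref{e:ext}, and $\tilde g\in A_t$.
\end{proof}

\subsection{Closedness of the modules}

\begin{Lemma}[Cartan's closure theorem, see \cite{GR}]\label{l:cartan}
Let $\mathcal{N}$ be a submodule of $\mathcal{O}^p_{\mathbb{C}^n,o}$, where $p$ is finite. If holomorphic maps $q_j$ from a fixed neighborhood of $o$ to $\mathbb{C}^p$ have germs in $\mathcal{N}$ and converge uniformly, then the germ of their limit lies in $\mathcal{N}$.
\end{Lemma}

\begin{Lemma}\label{l:closed}
For every $t>T$, the subspace $N_t:=\{g\in A_t:g\sim0\}$ is closed in $A_t$.
\end{Lemma}

\begin{proof}
Let $g_j\in N_t$ converge to $g$ in $A_t$. Apply Lemma \ref{l:ext} to $g-g_j$, with $t_0=t$ and $a=B=1$, and multiply the resulting form by $F^2$. This gives holomorphic forms $q_j$ on $M$ such that $q_j\to0$ locally uniformly and
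$$F^{-2}q_j\sim g-g_j\sim g.$$
Fix $z\in Z_0$. The germs $q\in\mathcal{O}(K_M\otimes E)_z$ with $(F^{-2}q)_z\in\mathcal{O}(K_M)_z\otimes J_z$ form a submodule. It contains $q_1-q_j$ for every $j$, so it contains $q_1$ by Lemma \ref{l:cartan}. As $z$ is arbitrary, $g\sim F^{-2}q_1\sim0$.
\end{proof}

\section{Properties of $G(t)$}

In this section the hypotheses of Theorem \ref{t:main} are in force. Restricting competitors to smaller sublevel sets shows that $G$ is decreasing on $[T,+\infty)$.

\begin{Lemma}\label{l:min}
For every $t>T$, $G(t)$ is finite, and there is $F_t\in A_t$ with $F_t\sim f$ such that
\begin{equation}\label{e:pyth}
\|g\|_t^2=G(t)+\|g-F_t\|_t^2\quad\text{for all }g\in A_t\text{ with }g\sim f.
\end{equation}
\end{Lemma}

\begin{proof}
For some $t_0>T$ there is $g\in A_{t_0}$ with $g\sim f$. By Lemma \ref{l:ext}$(2)$, the set $\{g\in A_t:g\sim f\}$ is then nonempty for every $t>T$. It is a translate of the closed subspace $N_t$. Its element $F_t$ of least norm is orthogonal to $N_t$, which gives \eqref{e:pyth}.
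\end{proof}

\begin{Lemma}\label{l:limits}
We have $\lim_{t\to+\infty}G(t)=0$ and $\lim_{t\to T+0}G(t)=G(T)$.
\end{Lemma}

\begin{proof}
Since $\cap_tD_t$ has measure zero, $G(t)\le\|F_{T_1}\|_t^2\to0$ as $t\to+\infty$.

Let $L:=\lim_{t\to T+0}G(t)$. Then $L\le G(T)$, and we may assume $L<+\infty$. For $T<t'<t\le s$, equality \eqref{e:pyth} gives
$$\|F_{t'}-F_t\|_s^2\le\|F_{t'}-F_t\|_t^2=\|F_{t'}\|_t^2-G(t)\le L-G(t).$$
So, as $t\to T+0$, the forms $F_t$ converge in $A_s$ for each $s>T$. The limits define a holomorphic form $g$ on $D_T=\cup_{s>T}D_s$. We have $g\sim f$ by Lemma \ref{l:closed}, and $\|g\|_s^2\le L$ for all $s>T$. By monotone convergence, $G(T)\le\|g\|_T^2\le L$.
\end{proof}

As $G$ is finite and decreasing on $(T,+\infty)$, the distribution $\mu:=-dG$ is a positive Radon measure there. So is $\nu:=\mu/k$, because $1/k$ is positive and increasing. For positive integers $a$, put
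\begin{equation}\label{e:Ra}
R_a(t):=a\int_{(T,t]}e^{-a(t-s)}d\nu(s)\in[0,+\infty],\qquad t>T.
\end{equation}
The next lemma is the main step.

\begin{Lemma}\label{l:key}
Assume that $G$ is differentiable and $k$ is continuous at $t_0>T$. Then $R_a(t_0)\le-G'(t_0)/k(t_0)$ for every positive integer $a$.
\end{Lemma}

\begin{proof}
Let $B>0$. Apply Lemma \ref{l:ext} to $g=F_{t_0}$, extended by zero, and put $u:=\tilde g-g$. Since $\|g\|_{t_0}^2=G(t_0)$ and $\|g\|^2_{t_0+B}\ge G(t_0+B)$, we have
\begin{equation}\label{e:upper}
\int_{D_T}|u|^2_He^{-a(\varphi+t_0)^+}\le\frac{C_{a,B}}{k(t_0+B)}\cdot\frac{G(t_0)-G(t_0+B)}{B}.
\end{equation}

Let $T<t<t_0$. The form $\tilde g$ is a competitor for $G(t)$, and it equals $u$ outside $D_{t_0}$. Using \eqref{e:pyth} on $D_{t_0}$, we get $G(t)\le\|\tilde g\|_t^2=G(t_0)+\|u\|_t^2$. As $G$ is continuous at $t_0$, it follows that
\begin{equation}\label{e:tails}
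\mu((t,t_0])\le G(t)-G(t_0)\le\|u\|_t^2.
\end{equation}

Let $\sigma$ be the measure on $(T,+\infty)$ obtained by pushing forward $|u|^2_Hk(-\varphi)$ from $D_T$ under $-\varphi$. Then $\sigma((t,+\infty))=\|u\|_t^2<+\infty$ for $t>T$. By \eqref{e:tails},
\begin{equation}\label{e:halfline}
\mu(U\cap(T,t_0])\le\sigma(U)
\end{equation}
for $U=(t,+\infty)$ with $t>T$, the case $t\ge t_0$ being trivial. Taking monotone limits, we obtain \eqref{e:halfline} also for $U=[t,+\infty)$ with $t>T$, and for $U=(T,+\infty)$.

Because $k$ is decreasing, the positive function
$$\rho(s):=e^{-a(t_0-s)^+}/k(s)$$
is increasing on $(T,+\infty)$. So \eqref{e:halfline} applies to $U=\{\rho>y\}$ for every $y>0$. Integrating in $y$ gives
$$\frac{R_a(t_0)}{a}=\int_{(T,t_0]}\rho\,d\mu\le\int\rho\,d\sigma=\int_{D_T}|u|^2_He^{-a(\varphi+t_0)^+}.$$
Combine this with \eqref{e:upper} and let $B\to0+0$. Since $C_{a,B}\to1/a$, the lemma follows.
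\end{proof}

\begin{Remark}
Lemma \ref{l:key} is sharp for every $a$. Take the trivial line bundle over $M=\mathbb{C}$, with $\psi=2\log|z|$, $F\equiv1$, $h\equiv1$, $c\equiv1$, $T=-\infty$, $Z_0=\{0\}$, $J_0=I(h,\Psi)_0$ and $f=dz$. Then $G(t)=2\pi e^{-t}$, and both sides equal $2\pi$.
\end{Remark}

We also need an elementary fact. It is the usual resolvent criterion for excessive functions, in the case of translations of the line.

\begin{Lemma}\label{l:real}
Let $\nu$ be a positive Radon measure on $(T,+\infty)$, and define $R_a$ by \eqref{e:Ra}. If $R_a\,dt\le\nu$ for all positive integers $a$, then $\nu=\gamma\,dt$ for an increasing function $\gamma$.
\end{Lemma}

\begin{proof}
The increasing function $e^{at}R_a(t)=a\int_{(T,t]}e^{as}d\nu(s)$ is finite almost everywhere, hence everywhere. Differentiating it in the sense of distributions gives
$$R_a'=a(\nu-R_a)\ge0.$$
For a test function $\chi$ on $(T,+\infty)$, this identity yields
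$$|\langle\nu-R_a,\chi\rangle|=\frac1a\left|\int R_a\chi'\,dt\right|\le\frac1a\int|\chi'|\,d\nu.$$
Thus $R_a\to\nu$ as distributions when $a\to+\infty$, and $\nu'=\lim R_a'\ge0$. A distribution with nonnegative derivative is an increasing function.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

The two limits are given by Lemma \ref{l:limits}. Since $G$ and $k$ are monotone, Lemma \ref{l:key} applies at almost every point. By Lebesgue's theorem, $-G'\,dt$ is the absolutely continuous part of $\mu$. Hence
$$R_a\,dt\le\frac{-G'}{k}\,dt\le\nu$$
for every positive integer $a$. Lemma \ref{l:real} shows that $\mu=\gamma k\,dt$ with $\gamma$ increasing. In particular $\mu$ has no atoms, so the monotone function $G$ is continuous on $(T,+\infty)$. For $T<t_1<t_2$ we therefore have
$$G(t_1)-G(t_2)=\int_{t_1}^{t_2}\gamma k\,dt,\qquad r(t_2)-r(t_1)=\int_{t_1}^{t_2}k\,dt.$$
It follows that, whenever $T<t_1<t_2<t_3$,
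$$\frac{G(t_2)-G(t_1)}{r(t_2)-r(t_1)}\ge-\gamma(t_2)\ge\frac{G(t_3)-G(t_2)}{r(t_3)-r(t_2)}.$$
This is the concavity of $G\circ r^{-1}$. \qed

\section{Appendix: Proof of Lemma \ref{l:L2}}\label{s:app}

For smooth $H$ and $\varphi$, Lemma \ref{l:L2} is the usual $L^2$ existence theorem for the metric $He^{-av(\varphi)}$. In general we have to absorb the small loss of positivity caused by approximation.

\subsection{Two classical results}

\begin{Lemma}[{see \cite[Chapters VII and VIII]{Dbook}}]\label{l:bkn}
Let $(\Omega,\omega)$ be a complete K\"ahler manifold. Let $W$ be a $C^2$ metric on a holomorphic vector bundle $E\to\Omega$ such that
$$\im\Theta_W(E)\ge_{Nak}(\im\,\theta\wedge\bar\theta-\ell\omega)\otimes Id_E,$$
where the $(1,0)$ form $\theta$ and the function $\ell\ge0$ are continuous and bounded. Then every $E$-valued $(n,1)$ form $\alpha\in\mathrm{Ker}\,\dbar\cap\mathrm{Dom}\,\dbar^*$ satisfies
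$$\|(\bar\theta\wedge)^*\alpha\|_W^2\le\|\dbar^*\alpha\|_W^2+\|\sqrt\ell\,\alpha\|_W^2.$$
Here $\|\cdot\|_W$ is the $L^2$ norm given by $\omega$ and $W$, and $(\bar\theta\wedge)^*$ is the pointwise adjoint of $\bar\theta\wedge\cdot$.
\end{Lemma}

This is the Bochner-Kodaira-Nakano inequality
$$\langle[\im\Theta_W(E),\Lambda_\omega]\alpha,\alpha\rangle_W\le\|\dbar\alpha\|_W^2+\|\dbar^*\alpha\|_W^2,$$
which holds on $\mathrm{Dom}\,\dbar\cap\mathrm{Dom}\,\dbar^*$ by completeness, combined with the identities $[\im\,\theta\wedge\bar\theta,\Lambda_\omega]=(\bar\theta\wedge)(\bar\theta\wedge)^*$ and $[\omega,\Lambda_\omega]=Id$ on $(n,1)$ forms.

\begin{Lemma}[{\cite{D92}, see also \cite[Theorem 2]{BK}}]\label{l:reg}
Let $\varphi$ be a locally bounded plurisubharmonic function on a hermitian manifold $(Y,\omega_0)$, and let $U\Subset Y$ be open. There are smooth functions $\varphi_m$ on $U$ decreasing to $\varphi$, and positive numbers $\epsilon_m\to0$, such that $\im\partial\dbar\varphi_m\ge-\epsilon_m\omega_0$.
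\end{Lemma}

\subsection{Proof of Lemma \ref{l:L2}}

Note that $v\ge0$, $0\le v'\le1$, and $v''$ is bounded. Replacing $\varphi$ by $\max\{\varphi,-N\}$ for a large $N$ changes neither $\{\varphi<-t_0\}$ nor $v(\varphi)$, $v'(\varphi)$, $v''(\varphi)$. So we may assume that $\varphi$ is locally bounded. Put $W:=He^{-av(\varphi)}$.

Let $\omega_0$ be a K\"ahler metric and $P$ a smooth plurisubharmonic exhaustion function on $Y$. Until Step 4, we fix a large integer $j$ and work on $\Omega:=\{P<j\}$ with the K\"ahler metric
$$\omega:=\omega_0+\im\partial\dbar\tilde P\ge\omega_0+\im\partial\tilde P\wedge\dbar\tilde P,\qquad\tilde P:=-\log(j-P).$$
This metric is complete, because the exhaustion function $\tilde P$ of $\Omega$ has bounded gradient.

\medskip
\emph{Step 1: Regularization.}

On a neighborhood of $\overline\Omega$, take $H_s$ and $\lambda_s$ from Definition \ref{d:nak} (for $\omega_0$), and $\varphi_m$ and $\epsilon_m$ from Lemma \ref{l:reg}. For fixed $s$, the form $|g|^2_{H_s}$ is integrable on $\Omega$, so dominated convergence gives
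$$\lim_{m\to+\infty}\frac1a\int_\Omega v''(\varphi_m)|g|^2_{H_s}=\frac1a\int_\Omega v''(\varphi)|g|^2_{H_s}\le Q.$$
After passing to a subsequence of $\{\varphi_m\}$, we may thus assume that
\begin{equation}\label{e:diag}
\frac1a\int_\Omega v''(\varphi_s)|g|^2_{H_s}\le Q+\frac1s\quad\text{for all }s.
\end{equation}
Put
$$W_s:=H_se^{-av(\varphi_s)},\qquad\theta_s:=\sqrt{av''(\varphi_s)}\,\partial\varphi_s,\qquad\ell_s:=\lambda_s+a\epsilon_s.$$
The metrics $W_s\le H_s$ increase to $W$ almost everywhere. The functions $\ell_s$ are uniformly bounded and tend to $0$ almost everywhere. Since $\omega\ge\omega_0$, each $\theta_s$ is bounded, and
\begin{align*}
\im\Theta_{W_s}(E)&=\im\Theta_{H_s}(E)+\big(av'(\varphi_s)\im\partial\dbar\varphi_s+\im\,\theta_s\wedge\bar\theta_s\big)\otimes Id_E\\
&\ge_{Nak}(\im\,\theta_s\wedge\bar\theta_s-\ell_s\omega)\otimes Id_E.
\end{align*}

\medskip
\emph{Step 2: The $\dbar$-equation with an error term.}

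As $\varphi_s\ge\varphi$, the support of $1-v'(\varphi_s)$ lies in $\{\varphi<-t_0\}$. Hence $g_s:=(1-v'(\varphi_s))g$ is smooth on $\Omega$, and
$$\dbar g_s=-\bar\theta_s\wedge\sqrt{v''(\varphi_s)/a}\;g$$
is square integrable. In this step, adjoints and orthogonality refer to $W_s$. For an $(n,1)$ form $\alpha\in\mathrm{Ker}\,\dbar\cap\mathrm{Dom}\,\dbar^*$, the Cauchy-Schwarz inequality, \eqref{e:diag} and Lemma \ref{l:bkn} give
$$|\langle\dbar g_s,\alpha\rangle_{W_s}|^2\le\Big(Q+\frac1s\Big)\Big(\|\dbar^*\alpha\|^2_{W_s}+\|\sqrt{\ell_s}\,\alpha\|^2_{W_s}\Big).$$
By the Hahn-Banach and Riesz theorems, there are an $(n,0)$ form $u_s$ and an $(n,1)$ form $w_s$ such that
\begin{equation}\label{e:uw}
\|u_s\|^2_{W_s}+\|w_s\|^2_{W_s}\le Q+\frac1s
\end{equation}
and $\langle\dbar g_s,\alpha\rangle_{W_s}=\langle u_s,\dbar^*\alpha\rangle_{W_s}+\langle\sqrt{\ell_s}\,w_s,\alpha\rangle_{W_s}$ for all these $\alpha$. Let $e_s$ be the orthogonal projection of $\sqrt{\ell_s}\,w_s$ onto $\mathrm{Ker}\,\dbar$. Then
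$$\langle\dbar g_s-e_s,\alpha\rangle_{W_s}=\langle u_s,\dbar^*\alpha\rangle_{W_s}.$$
This also holds for $\alpha\in(\mathrm{Ker}\,\dbar)^\perp\subset\mathrm{Ker}\,\dbar^*$, where both sides vanish. So it holds on all of $\mathrm{Dom}\,\dbar^*$, which means that
\begin{equation}\label{e:dbar}
\dbar(g_s-u_s)=e_s.
\end{equation}
By \eqref{e:uw} and the uniform bound on $\ell_s$, we have $C:=\sup_s\|e_s\|_{W_s}<+\infty$.

\medskip
\emph{Step 3: Letting $s\to+\infty$.}

The norms $\|\cdot\|_{W_p}$, $p=1,2,\dots$, increase with $p$. Any two of them are equivalent, since each $W_p$ is continuous near $\overline\Omega$. Along a subsequence, therefore, $u_s\to u$ and $e_s\to e$ weakly for all these norms. We have $\dbar e=0$, and $\|u\|^2_{W_p}\le Q$ and $\|e\|_{W_p}\le C$ for each $p$. By monotone convergence,
$$\|u\|^2_W\le Q,\qquad\|e\|_W\le C.$$

We claim that $e=0$. Since $e\in\mathrm{Ker}\,\dbar$, the definition of $e_s$ and dominated convergence give
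$$|\langle e_s,e\rangle_{W_s}|=|\langle w_s,\sqrt{\ell_s}\,e\rangle_{W_s}|\le\sqrt{Q+1}\,\|\sqrt{\ell_s}\,e\|_W\to0.$$
For $s\ge p$, the Cauchy-Schwarz inequality for the semipositive form $W_s-W_p$ gives
$$|\langle e_s,e\rangle_{W_s}-\langle e_s,e\rangle_{W_p}|\le C\big(\|e\|^2_W-\|e\|^2_{W_p}\big)^{1/2}.$$
Letting $s\to+\infty$, we obtain $\|e\|^2_{W_p}\le C(\|e\|^2_W-\|e\|^2_{W_p})^{1/2}$. Letting $p\to+\infty$ proves the claim.

By dominated convergence, $g_s\to(1-v'(\varphi))g$ in $L^2(\Omega)$. So \eqref{e:dbar} shows that $\tilde g_j:=(1-v'(\varphi))g-u$ is holomorphic on $\Omega=\{P<j\}$, and
\begin{equation}\label{e:j}
\int_{\{P<j\}}|\tilde g_j-(1-v'(\varphi))g|^2_W\le Q.
\end{equation}

\medskip
\emph{Step 4: Letting $j\to+\infty$.}

On each compact subset of $Y$, the metric $W$ dominates a smooth metric and $g$ is square integrable. By \eqref{e:j}, the forms $\tilde g_j$ are therefore bounded in $L^2$ on each compact set. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic form $\tilde g$ on $Y$. Fatou's lemma applied to \eqref{e:j} gives the estimate of Lemma \ref{l:L2}. \qed

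\end{document}
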